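\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}\newcommand{\g}{\gamma}\newcommand{\bG}{\overline\Gamma}
\newcommand{\Ga}{\mathsf\Gamma}\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}\newcommand{\cR}{\mathcal R}\newcommand{\fb}{\mathfrak b}
\newcommand{\jz}{\langle z\rangle}\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\supp}{\operatorname{supp}}\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmV}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

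\title[Remainder terms in infinite measure]{Remainder terms for mixing and orbital counting on negatively curved manifolds with infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $M=X/\G$ be a geometrically finite manifold of pinched negative curvature, with $\G$ divergent and with infinite Bowen--Margulis measure. For Schottky groups with regularly varying cusps, Vidotto found the leading term of the correlations of the geodesic flow and of the orbital counting function. We estimate the remainder. Both quantities, suitably normalised, are given by the solution of one scalar renewal equation. Under Vidotto's hypotheses on the cusps the error is $O(1/t)$, and for mixing the exponent $1$ is optimal. For power-like cusps we obtain expansions to all orders. The results hold in every dimension, with no Schottky or Diophantine assumption.
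\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and previous results}
Let $X$ be a Hadamard manifold of pinched negative curvature, rescaled so that the curvature is at most $-1$. Let $\G$ be a torsion-free, non-elementary, geometrically finite group of isometries, with limit set $\Lambda$ and critical exponent $\delta$. Fix $o\in X$, write $|\g|=d(o,\g o)$, and let $(y|x)$ be the Gromov product at $o$. If $\sigma$ is the Patterson measure at $o$, the Bowen--Margulis measure $m$ on the unit tangent bundle of $M=X/\G$ lifts to $e^{2\delta(y|x)}d\sigma(y)\,d\sigma(x)\,dr$ in Hopf coordinates. We study
$$\Cor_{A,B}(t)=\int A\cdot B\circ g_t\,dm\qquad\text{and}\qquad N(R)=\#\{\g\in\G:|\g|\le R\},$$
where $(g_t)$ is the geodesic flow. Suppose that $M$ has a cusp. By Roblin \cite{Ro}, $\Cor_{A,B}(t)$ and $e^{-\delta R}N(R)$ converge, and the limits vanish when $m$ is infinite. That case occurs for the exotic groups of Dal'bo, Otal and Peign\'e \cite{DOP}, and Peign\'e \cite{Pe} produced divergent examples. Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS} estimated $N(R)$ for certain lattices whose cusps have tail index $\beta>1/2$. The whole range of indices was reached by Vidotto, under hypotheses recalled below.

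\begin{thmV}[{\cite[Theorems A and C]{Vi}}]
Let $\G$ be a Schottky product of at least three elementary groups satisfying $(D)$, $(R)$ and $(S)$. Up to constant factors, $\Cor_{A,B}(t)$ and $e^{-\delta t}N(t)$ are equivalent to $t^{\beta-1}/L(t)$ if $\beta<1$, and to $1/\tilde L(t)$ if $\beta=1$, where $\tilde L(t)=\int_1^tL(x)\,dx/x$.
\end{thmV}

No rate is given there, and we know of none for these manifolds. Rates are known for abstract systems: see \cite{MT1,Te} for maps and \cite{MT2,BMT} for semiflows. The result of Bruin, Melbourne and Terhesiu \cite{BMT} assumes $\beta>1/2$, a power saving in the tail of the roof function and a condition of Diophantine type. Its remainder is at best $O(t^{-1/2+\eps})$.

\subsection{Assumptions and results}
Let $\xi_1,\dots,\xi_l$ represent the orbits of parabolic points, with stabilisers $P_1,\dots,P_l$, and let $N_j(T)=\#\{p\in P_j:|p|\le T\}$. Fix $\beta\in(0,1]$ and a slowly varying function $L$. \emph{Throughout the paper} we assume the following.
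\begin{itemize}
\item[$(D)$] The group is divergent: $\sum_{\g}e^{-\delta|\g|}=\infty$.
\item[$(R)$] There are constants $C_j\ge0$, not all zero, such that
$$\sum_{p\in P_j,\ |p|>T}e^{-\delta|p|}=(C_j+o(1))\,L(T)\,T^{-\beta}.$$
If $\beta=1$, then $\tilde L(t)\to\infty$.
\end{itemize}
The measure $m$ is then infinite \cite{DOP}. Vidotto's local hypothesis is used only where stated:
\begin{itemize}
\item[$(S)$] For all $j$, $\sum_{p\in P_j,\ T\le|p|\le T+1}e^{-\delta|p|}=O(L(T)T^{-1-\beta})$.
\end{itemize}

Since $(R)$ carries no rate, one cannot expect a rate of approximation by $t^{\beta-1}/L(t)$. We use a different main term. The measure $e^{2\delta(\xi_j|x)}d\sigma(x)$ is $P_j$-invariant. Let $\omega_j$ be its mass on the quotient of $\Lambda\setminus\{\xi_j\}$ by $P_j$, and put $E=\sum_jC_j\omega_j^2$. Given $H\ge0$ and $\kappa>0$, and writing $D_x$ for a Dirac mass, set
$$\nu_j=\sum_{p\in P_j,\ |p|>H}e^{-\delta|p|}D_{|p|},\qquad\nu=\sum_j\omega_j^2\nu_j,\qquad\mu=\kappa D_0+x\,\nu(dx),$$
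and $\bar\nu(x)=\nu((x,\infty))$. Define $u$ and $v$ on the half-line by
\begin{equation}\label{uv}
\kappa u(t)+\int_0^tu(t-x)\,\bar\nu(x)\,dx=1,\qquad t\,v(t)=(\mu*u)(t).
\end{equation}
Thus $u$ is a renewal density, and $v$ is the analogue of the harmonic renewal measure $\sum_n F^{*n}/n$ of a law $F$. By Proposition \ref{scalar}, we always have $u(t)\ge t^{\beta-1-o(1)}$ and $1/t\lesssim v(t)\le t^{-\beta+o(1)}$. Under $(S)$,
\begin{equation}\label{equiv}
v(t)\sim\frac\beta t,\qquad u(t)\sim\frac{\sin\pi\beta}{\pi E}\,\frac{t^{\beta-1}}{L(t)}\quad(\beta<1),\qquad u(t)\sim\frac1{E\tilde L(t)}\quad(\beta=1).
\end{equation}

Call $A$ \emph{admissible} if, on the non-wandering set, $A=\sum_\g\tilde A\circ\g$ with $\tilde A(y,x,r)$ compactly supported, H\"older in $(y,x)$ and Lipschitz in $r$. The Hopf parametrisation is locally H\"older, so compactly supported Lipschitz functions are admissible. Some regularity is unavoidable, because of weakly wandering sets \cite{HK}.

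\begin{thmA}
There exist $H\ge0$ and $\kappa>0$ with the following property. For all admissible $A,B$ there is $c\ge0$ such that, as $t\to\pm\infty$,
$$\Cor_{A,B}(t)=m(A)\,m(B)\,u(|t|)+O\big(v(|t|+c)\big).$$
Under $(S)$, the remainder is $O(1/|t|)$.
\end{thmA}

Under $(S)$ the relative error is therefore at most $t^{-\beta+o(1)}$, for every $\beta\in(0,1]$. Without $(S)$ it is at most $t^{1-2\beta+o(1)}$, which is still a power saving if $\beta>1/2$. Proposition \ref{optimal} shows that under $(S)$ the remainder $O(1/t)$ cannot in general be replaced by $O(t^{-1-\eps})$, whatever function is used in place of $u$.

\begin{thmB}
With the same $u$ and $v$, there is $c\ge0$ such that for every $\eps>0$
$$N(R)=\frac{\|\sigma\|^2}{\delta}\,e^{\delta R}\Big(u(R)+O\big(R^\eps v(R+c)\big)\Big).$$
Under $(S)$, the term $O(R^\eps v(R+c))$ can be replaced by $O(1/R)$.
\end{thmB}

To go beyond $1/t$ we assume more about the cusps.
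\begin{itemize}
\item[$(P)$] We have $\beta<1$ and $L\equiv1$. There is a locally finite set $\mathcal I\subset[\beta,\infty)\setminus\mathbb Z$ such that each $e^{-\delta T}N_j(T)$ has an asymptotic expansion $\sum_{a\in\mathcal I}c_{j,a}T^{-1-a}$ to all orders.
\end{itemize}
Let $\mathcal E$ be the additive semigroup generated by $0$, $\beta$, $1-\beta$ and the numbers $a-\beta$, $a\in\mathcal I$. It is locally finite.

\begin{thmC}
Assume $(P)$, and let $A,B$ be admissible. There are constants $a_\lambda(A,B)$ and $b_\lambda$ such that, for every $K>0$ and as $t,R\to+\infty$,
\begin{align*}
\Cor_{A,B}(t)&=t^{\beta-1}\Big(\sum_{\lambda\in\mathcal E,\ \lambda<K}a_\lambda(A,B)\,t^{-\lambda}+O(t^{-K})\Big),\\
N(R)&=e^{\delta R}R^{\beta-1}\Big(\sum_{\lambda\in\mathcal E,\ \lambda<K}b_\lambda R^{-\lambda}+O(R^{-K})\Big).
\end{align*}
Here $a_0(A,B)=\frac{\sin\pi\beta}{\pi E}m(A)m(B)$ and $b_0=\frac{\sin\pi\beta}{\pi E}\frac{\|\sigma\|^2}\delta$.
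\end{thmC}

This applies to the surfaces of \cite{Vi} with $L\equiv1$ and $\beta<1$, where $\mathcal E=\{j\beta+k(1-\beta):j,k\in\mathbb N\}$ (Remark \ref{example}).

\begin{rem}
We do not know whether the factor $R^\eps$ in Theorem B can be removed without $(S)$. Closed geodesics, the subject of \cite[Theorem B]{Vi}, are not treated here.
\end{rem}

\subsection{Outline of the paper}
Section 2 shows that the lengths $|p|$ in a parabolic group are well spread at small scales. This takes the place of a Diophantine hypothesis. It uses the rotation homomorphism of Belegradek and Kapovitch \cite{BK}.

Section 3 studies $u$ and $v$, and gives a rule for inverting Laplace transforms. The idea of differentiating the resolvent is familiar from operator renewal theory \cite{Sa,Go}.

Section 4 builds a transfer operator from an expanding cover in the manner of Sullivan \cite{Su}, with a partition of unity in place of a Markov partition. As in \cite{La,Vi}, it acts on the union of an orbit and the limit set. High frequencies are handled by cancellation between pairs of branches, an idea of Dolgopyat \cite{Do}.

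Sections 5, 6 and 7 prove Theorems A, B and C.

\smallskip
\noindent\underline{Notations.} We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for a two-sided bound. The constants $C,c>0$ may change from line to line. Euler's function is $\Ga$. For a complex number $z$ we always put $s=\delta+z$ and $\jz=2+|z|$.

\section{About cusps}

\subsection{The boundary action}
Identify $\g$ with $\g o$, and let $\bG=\G\cup\Lambda$. By Nica and \v Spakula \cite[Theorem 5.1]{NS}, the function $\varrho(x,y)=e^{-(x|y)}$ satisfies the triangle inequality on $X\cup\partial X$. Redefined as $0$ on the diagonal, it is a distance on the compact space $\bG$. Moreover
\begin{equation}\label{lip}
|(y|x)-(y|x')|\le e^C\varrho(x,x')\quad\text{whenever }(y|x),(y|x')\le C.
\end{equation}
The cocycle $b(\g,x)=|\g|-2(\g^{-1}|x)$ equals $|\g x|-|x|$ for $x\in\G$, and is the Busemann cocycle for $x\in\Lambda$. It satisfies
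\begin{equation}\label{conf}
\varrho(\g x,\g y)=e^{-(b(\g,x)+b(\g,y))/2}\varrho(x,y),\qquad\varrho(\g x,\g)=e^{-|\g|+(\g^{-1}|x)}.
\end{equation}
We have $d\sigma(\g x)=e^{-\delta b(\g,x)}d\sigma(x)$ and $\g(y,x,r)=(\g y,\g x,r+b(\g,x))$. The support of $\sigma$ is $\Lambda$. By $(D)$, it gives no mass to parabolic points \cite[Theorem 1.7]{Ro}.

Fix two limit points. For each $\g$, one of them, $\zeta$, satisfies $(\g^{-1}|\zeta)\le C$. Put $\g^+=\g\zeta$, so that $\varrho(\g,\g^+)\lesssim e^{-|\g|}$. Since $\varrho(\g,y)\ge e^{-|\g|}$ for $y\ne\g$, the map $\g\mapsto\g^+$ extends to a Lipschitz retraction of $\bG$ onto $\Lambda$.

We use the following facts from \cite{Bo}. Each limit point is conical or belongs to some $\G\xi_j$. The group $P_j$ preserves the horospheres at $\xi_j$ and acts cocompactly on $\Lambda\setminus\{\xi_j\}$. The orbit $\G o$ misses a horoball at $\xi_j$.

In particular $(p|\xi_j)=|p|/2$ for $p\in P_j$. Hence, uniformly for $x$ in compact subsets of $\bG\setminus\{\xi_j\}$,
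\begin{equation}\label{par}
(p^{-1}|x)=(\xi_j|x)+O(e^{-|p|/2}),\qquad\varrho(px,\xi_j)=O(e^{-|p|/2}).
\end{equation}
So $P_j$ acts properly on $\bG\setminus\{\xi_j\}$. This action is also cocompact. Indeed, each $\g o$ lies within bounded distance of a geodesic $(\xi_j,\zeta)$ with $\zeta\in\Lambda$. After a translation by $P_j$, this geodesic passes near $o$. As $\g o$ avoids a horoball at $\xi_j$, the product $(\xi_j|\g)$ is then bounded.

We can thus fix a Lipschitz function $\chi_j\ge0$, compactly supported in $\bG\setminus\{\xi_j\}$, with
\begin{equation}\label{chi}
\sum_{p\in P_j}\chi_j(p^{-1}x)=1\quad(x\ne\xi_j).\qquad\text{Then}\quad\omega_j=\int\chi_j\,e^{2\delta(\xi_j|\cdot)}\,d\sigma.
\end{equation}

\subsection{Parabolic lengths at small scales}

\begin{prop}\label{fine}
There is $C$ such that, for all large $\tau$, all but at most $C\log\tau$ integers $T\ge0$ have the following property. For every closed interval $I\subset[T,T+1]$ of length $1/\tau$,
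$$\#\{p\in P_j:|p|\in I\}\ge N_j(T)/(C\tau).$$
\end{prop}

\begin{proof}
Let $o_h$ be the point at distance $h$ from $o$ on the ray $[o,\xi_j)$, and put $t_h(p)=d(o_h,po_h)$. This function on $P_j$ is symmetric and subadditive. Comparison with an ideal triangle of $\mathbb H^2$, and the triangle inequality, give
\begin{equation}\label{th}
\sinh\frac{t_{h'}(p)}2\le e^{h-h'}\sinh\frac{t_h(p)}2\quad(h'\ge h\ge0),\qquad|p|\le2h+t_h(p).
\end{equation}
In particular $t_h(p)<1$ when $|p|\le2h$.

\emph{Step 1: rotations.} Identify $T_{o_h}X$ with $T_oX$ by parallel transport. Let $R_h(p)$ be the orthogonal map obtained by applying $dp$ and then transporting back along the segment from $po_h$ to $o_h$. The curvature is bounded, so the holonomy around a triangle of bounded size with a side of length $t$ is $I+O(t)$ \cite[\S6.2]{BuK}. Hence, if $t_h(p),t_h(p')\le1$ and $h\le h'\le h+1$,
$$\|R_{h'}(p)-R_h(p)\|+\|R_h(pp')-R_h(p)R_h(p')\|\lesssim t_h(p).$$
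By \eqref{th}, $R_h$ converges to a homomorphism $R$, the one of \cite{BK}, and $\|R(p)-R_h(p)\|\lesssim t_h(p)$ when $t_h(p)\le1$. Put $r(p)=\|R(p)-I\|$. Jacobi field estimates give, for $t_h(p)\le1$ and $d(x,o_h)\le D$,
\begin{equation}\label{disp}
d(x,px)\le C_D\,\big(t_h(p)+r(p)\big).
\end{equation}

\emph{Step 2: at most heights, some element is close to a translation.} Let $\eps>0$ be small. The constants below do not depend on $\eps$. Set
$$S_h=\{p:t_h(p)\le\eps\},\qquad S_h'=\{p\in S_h:r(p)\le\eps\},\qquad\pi(h)=\#S'_h/\#S_h.$$
Both sets increase with $h$. Cover the ball $B(o_h,2\eps)$ and the orthogonal group by sets of diameter $\eps$. If $(po_h,R(p))$ and $(p'o_h,R(p'))$ fall in the same cell, then $p^{-1}p'\in S'_h$. Counting cells, we get
\begin{equation}\label{pack}
\#\{t_h\le2\eps\}\lesssim\#S_h,\qquad\#\{t_h\le2\eps,\ r\le2\eps\}\lesssim\#S'_h,\qquad\pi(h)\ge\eps^{C}.
\end{equation}

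Let $h'\ge h$. Take a maximal subset $F\subset S'_{h'}$ whose distinct elements satisfy $t_h(p^{-1}p')>2\eps$. The sets $pS_h$, $p\in F$, are disjoint and lie in $\{t_{h'}\le2\eps\}$, so $\#F\,\#S_h\lesssim\#S_{h'}$. By maximality, $S'_{h'}\subset F\cdot\{t_h\le2\eps,\ r\le2\eps\}$, so $\#S'_{h'}\lesssim\#F\,\#S'_h$. Therefore
\begin{equation}\label{mono}
\pi(h')\le C_*\,\pi(h)\qquad(h'\ge h)
\end{equation}
for some integer $C_*$.

Fix $p_0\in P_j\setminus\{1\}$. For $h\ge\log(1/\eps)+C$ we have $t_h(p_0)\le\eps$. The sequence $t_h(p_0^k)$ then tends to infinity by steps of at most $\eps$. So there are elements $p_i$, $1\le i\le2C_*$, with $t_h(p_i)\in[4i\eps,(4i+1)\eps]$. The sets $p_iS_h$ are disjoint, and by \eqref{th} they lie in $S_{h+h_0}$ for a constant $h_0$. Thus $\#S_{h+h_0}\ge2C_*\#S_h$.

Call $h\in\frac12\mathbb N$ \emph{good} if $S'_{h+h_0}\ne S'_h$. Suppose that $h\ge\log(1/\eps)+C$ is not good. Then $\pi(h+h_0)\le\pi(h)/(2C_*)$, and \eqref{mono} gives $\pi(h')\le\pi(h)/2$ for all $h'\ge h+h_0$. Since $\eps^C\le\pi\le1$, all but $O(\log(1/\eps))$ heights are good.

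\emph{Step 3: crossing the interval.} Let $h$ be good, and take $\g\in S'_{h+h_0}\setminus S'_h$. By Step 1,
$$\eps<t_h(\g)\le C_1\eps,\qquad\|R_h(\g)-I\|\le C_1\eps.$$
Put $n=\lfloor1/(2C_1\eps)\rfloor$. The broken geodesic through $o_h,\g o_h,\dots,\g^no_h$ turns by a total angle of at most $\pi/4$. In non-positive curvature, the angle between a geodesic and the radial direction from $o_h$ does not increase. Hence $t_h(\g^n)\ge n\eps/\sqrt2\ge c$.

Put $T=2h-C_2$, where the integer $C_2$ is large enough for \eqref{th} to give $t_{T/2}(\g^n)\ge4$. We may assume $T\ge3$. If $|p|\le T$, then $t_{T/2}(\g^np)\ge3$, and so $|\g^np|\ge T+2$ by \eqref{th}.

By \eqref{disp}, $\g$ moves the points within a fixed distance of $o_{(T-3)/2}$ by at most $C_3\eps$. We choose $\eps=1/(C_3\tau)$. If $|p|\ge T-3$, then $(p|\xi_j)\ge(T-3)/2$, so $[o,po]$ contains such a point $x$. This gives
$$|\g p|\le d(o,x)+d(x,\g x)+d(\g x,\g po)\le|p|+1/\tau.$$
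If $|p|\le T-3$, then $t_{(T-3)/2}(\g p)\le2$, and so $|\g p|<T$.

Consequently, for each $p$ with $|p|\le T$, the first of the numbers $|p|,|\g p|,\dots,|\g^np|$ which is at least $\min I$ lies in $I$. A given element of $P_j$ is reached in this way from at most $n+1\lesssim\tau$ elements $p$.
\end{proof}

A \emph{$\tau$-pairing} is a non-empty finite subset of $P_j$ which is a disjoint union of pairs $\{p,p'\}$ with $\big||p|-|p'|\big|\le5/\tau$ and $\cos\big(\tau(|p|-|p'|)\big)\le0$.

\begin{coro}\label{pairs}
For each $\tau>0$, there are $\tau$-pairings $S$ with $\min_S|p|$ arbitrarily large. Suppose $C_j>0$. Then for each $\eps>0$ and all large $\tau$, there is a $\tau$-pairing $S$ with
$$\min_S|p|\ge(\log\tau)^2,\qquad\sum_{p\in S}e^{-\delta|p|}\gtrsim\tau^{-\eps}.$$
\end{coro}

\begin{proof}
By \eqref{par}, $|p_0^{k+1}|-|p_0^k|=|p_0|-2(p_0^{-k}|p_0)\to0$, while $|p_0^k|\to\infty$. This proves the first claim.

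By $(R)$, for large $k$ there is an integer $T_k\in(2^k,2^{k+1}]$ with $N_j(T_k)\ge2^{-3k}e^{\delta(T_k-1)}$. If $\tau^{\eps/12}\le2^k\le\tau^{\eps/6}$ and $0\le T-T_k\le\frac\eps{3\delta}\log\tau$, then $N_j(T)\ge\tau^{-\eps}e^{\delta T}$. This provides at least $c_\eps(\log\tau)^2$ integers $T\ge\tau^{\eps/12}$, so Proposition \ref{fine} applies to one of them. For each $y\in T+(2\pi/\tau)\mathbb N$ with $y+5/\tau\le T+1$, pair as many elements as possible with $|p|\in[y,y+1/\tau]$ and $|p'|\in[y+\pi/\tau,y+(\pi+1)/\tau]$. The number of pairs obtained is $\gtrsim N_j(T)$.
\end{proof}

\section{Regularly varying functions and the renewal equation}

In this section $H\ge0$ and $\kappa>0$ are arbitrary. We use the theorems of Karamata and Potter \cite{BGT}.

\subsection{The functions $u$ and $v$}
For $\Re z\ge0$, let
$$\Phi_j(z)=\int(1-e^{-zx})\,\nu_j(dx),\qquad\Theta(z)=\kappa z+\sum_j\omega_j^2\Phi_j(z),\qquad W(t)=\frac1{\Theta(1/t)}.$$
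The Laplace transforms of $u$ and $\mu$ are $1/\Theta$ and $\Theta'$. By \eqref{uv}, $u(0)=1/\kappa$ and $\kappa u'=-\|\nu\|u+\nu*u$. Hence $0<u\le1/\kappa$, the function $u$ is Lipschitz, and $u(t+x)\ge e^{-\|\nu\|x/\kappa}u(t)$ for $x\ge0$. In particular $v(t)\lesssim v(t+x)$ for $t\ge1$ and bounded $x\ge0$.

By Karamata's theorems, $W$ is regularly varying of index $\beta$, and
\begin{equation}\label{W}
W(t)\sim\begin{cases}t^\beta/\big(E\,\Ga(1-\beta)L(t)\big)&(\beta<1),\\ t/\big(E\tilde L(t)\big)&(\beta=1),\end{cases}\qquad\mu([0,t])\sim\frac\beta{\Ga(2-\beta)}\frac t{W(t)}.
\end{equation}

\begin{lem}\label{Theta}
On $\Re z\ge0$, we have $|\Theta(z)|\asymp1/W(1/|z|)$ for $0<|z|\le1$, and $|\Theta(z)|\asymp|z|$ for $|z|\ge1$. Moreover $|z|+\sum_j|\Phi_j(z)|\lesssim|\Theta(z)|$. The same estimates hold if $\kappa$ and the $\omega_j^2$ are replaced in $\Theta$ by other positive numbers.
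\end{lem}

\begin{proof}
Let $T=1/|z|$ be large. Since $\int_0^Tx^2\,d\nu\lesssim T^2\bar\nu(T)$, we have $\Theta(z)=z\,\mu([0,T])+O(\bar\nu(T))$. Also $\Re\Theta(z)\gtrsim\nu((T/2,T])\asymp\bar\nu(T)$. Hence $|\Theta(z)|\asymp|z|\mu([0,T])+\bar\nu(T)$. This quantity depends only on $|z|$, and it dominates $|z|$ and $|\Phi_j(z)|$.

If $\Re\Theta(z)=0$, then $z$ is imaginary and $e^{-zx}=1$ on the support of $\nu$, so $\Theta(z)=\kappa z$. Thus $\Theta$ vanishes only at $0$. Finally $\Theta(z)=\kappa z+O(1)$.
\end{proof}

Let $u_k=u^{*k}$, whose Laplace transform is $\Theta^{-k}$. Differentiating it gives
\begin{equation}\label{rec}
t\,u_k(t)=k\,(\mu*u_{k+1})(t).
\end{equation}

\begin{prop}\label{scalar}
If $k\beta>1$, then
\begin{equation}\label{uk}
u_k(t)\sim\frac{W(t)^k}{t\,\Ga(k\beta)}.
\end{equation}
For $t\ge1$ we have $u(t)\gtrsim W(t)/t$ and $1/t\lesssim v(t)\lesssim1/W(t)$. Under $(S)$, \eqref{uk} holds for all $k\ge1$, and \eqref{equiv} holds.
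\end{prop}

\begin{proof}
For $k\beta>1$, Laplace inversion gives
$$tW(t)^{-k}u_k(t)=\frac1{2\pi i}\int_{\Re z=1}e^z\,\big(W(t)\Theta(z/t)\big)^{-k}dz.$$
The function $W(t)\Theta(z/t)$ tends to $z^\beta$ for real $z>0$, hence for $\Re z>0$ by Vitali's theorem. On $\Re z=1$ its modulus is $\gtrsim|z|^{\beta-\eps}$, by Lemma \ref{Theta} and Potter's bounds. Dominated convergence gives \eqref{uk}.

Restricting the convolution in \eqref{rec} to $[0,t/2]$, we get $u_k(t)\gtrsim W(t)^k/t$ for all $k\ge1$ by downward induction, and then $v(t)\gtrsim1/t$. Also $tv(t)\le\mu([0,t])/\kappa$.

Assume $(S)$, so that $\mu([T,T+1])\lesssim1/W(T)$. Let $k\ge0$, and suppose that \eqref{uk} holds for $k+1$. In $\mu*u_{k+1}(t)$, the interval $((1-\eta)t,t]$ contributes $O(W(\eta t)^{k+1}/W(t))$. Divided by $W(t)^k$, this is small with $\eta$. On the remaining interval we use \eqref{W} and the uniform convergence theorem for regularly varying functions. We obtain
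$$\frac{\mu*u_{k+1}(t)}{W(t)^k}\longrightarrow\int_{[0,1]}\frac{(1-x)^{(k+1)\beta-1}}{\Ga((k+1)\beta)}\,d\Big(\frac{\beta x^{1-\beta}}{\Ga(2-\beta)}\Big)=\frac\beta{\Ga(k\beta+1)},$$
where the integrating measure is $D_0$ if $\beta=1$. By \eqref{rec}, this is \eqref{uk} when $k\ge1$. For $k=0$ it says $tv(t)\to\beta$.
\end{proof}

\subsection{A class of Laplace transforms}
For functions on the right half-plane, write $f\lessapprox g$ if there is $c$ such that, for every $\eps>0$, $f(z)\le C_\eps e^{c\Re z}\jz^\eps g(z)$. Let $\Theta_*=\min(1,|\Theta|)$.

For $k\in\mathbb Z$ and $a\in\mathbb R$, let $\cS^0_{k,a}$ be the set of holomorphic functions on $\Re z>0$ with $|f|\lessapprox\Theta_*^{-k}\jz^a$. Let $\cS^{n+1}_{k,a}$ be the set of $f\in\cS^0_{k,a}$ such that
\begin{equation}\label{symb}
f'=f_0+\sum_{j=1}^l\Phi_j'f_j\qquad\text{with }f_0,\dots,f_l\in\cS^n_{k+1,a}.
\end{equation}
Put $\cS_{k,a}=\bigcap_n\cS^n_{k,a}$. We use the same definitions for functions with values in a Banach space, equipped with equivalent norms that may depend on $z$.

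Call $f$ \emph{regular of order $a$} if it is holomorphic on a half-plane $\Re z>-\eps_0$ with $\eps_0>0$, and if $f$ and all its derivatives are $\lessapprox\jz^a$ on $\Re z\ge0$. The following rules come from Leibniz's formula, Lemma \ref{Theta} and induction on $n$.
\begin{itemize}
\item[(a)] The classes increase with $k$ and $a$, and $\cS_{k,a}\cS_{k',a'}\subset\cS_{k+k',a+a'}$.
\item[(b)] A regular function of order $a$ lies in $\cS_{0,a}$. It lies in $\cS_{-1,a}$ if $f(0)=0$, and in $\cS_{-2,a}$ if also $f'(0)=0$.
\item[(c)] We have $\Phi_j\in\cS_{-1,0}$ and $1/\Theta\in\cS_{1,-1}$.
\end{itemize}
The Laplace transform of $u(t)-e^{-t}/\kappa$ is
$$U(z)=\frac1{\Theta(z)}-\frac1{\kappa(1+z)}=\frac{\kappa-\sum_j\omega_j^2\Phi_j(z)}{\kappa(1+z)\Theta(z)}\in\cS_{1,-2}.$$
Hence, for $f$ regular of order $-2$,
\begin{equation}\label{main}
\frac f\Theta-f(0)U=(f-f(0))U+\frac f{\kappa(1+z)}\in\cS_{0,-2}.
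\end{equation}

\begin{prop}\label{inv}
Let $a<-1$, and let $\check f$ denote the inverse Laplace transform of a scalar function $f$.
\begin{itemize}
\item[(i)] If $f\in\cS_{0,a}$, there is $c$ such that $|\check f(t)|\lesssim v(t+c)$ for $t\ge1$.
\item[(ii)] If $f\in\cS_{-1,a}$ and $(S)$ holds, then $|\check f(t)|\lesssim\dfrac{\log t}{t\,W(t)}$ for $t\ge2$.
\end{itemize}
The implied constants are linear in finitely many of the constants $C_\eps$ attached to $f$.
\end{prop}

\begin{proof}
(i) Fix an integer $K>1/\beta$, and apply \eqref{symb} $K$ times, starting from $f\in\cS^K_{0,a}$. This produces finitely many functions $g\in\cS^{K-k}_{k,a}$, $1\le k\le K$. Let $c$ be a common exponent in their bounds. Moving the line of integration to the right shows that each $\check g$ vanishes on $(-\infty,-c)$. It is bounded on $[-c,1]$. We claim that
\begin{equation}\label{dom}
|\check g(t)|\lesssim u_k(t+c+1)\qquad(t\ge-c).
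\end{equation}
As $u_k$ is positive and continuous on $[1,\infty)$, only $t\ge1$ needs proof.

For $k=K$, integrate on the line $\Re z=1/t$. Lemma \ref{Theta} and Potter's bounds give $|\check g(t)|\lesssim W(t)^K/t$, and \eqref{uk} concludes. For $k<K$, inverting \eqref{symb} gives
\begin{equation}\label{step}
-t\,\check g=\check g_0+\sum_j(x\,\nu_j)*\check g_j.
\end{equation}
By the claim for $k+1$, we get $t|\check g(t)|\lesssim\mu*u_{k+1}(t+c+1)$, and \eqref{rec} gives \eqref{dom}. One more use of \eqref{step}, for $f$ itself, gives $t|\check f(t)|\lesssim\mu*u(t+c+1)$. This is (i).

(ii) Apply \eqref{step} to $f$. By (i) and \eqref{equiv}, the functions $\check f_j$ are $O(1/(1+|t|))$, and they are supported in a half-line $[-c,\infty)$. Since $\mu([T,T+1])\lesssim1/W(T)$ and $\mu([0,t])\lesssim t/W(t)$, the right side of \eqref{step} is $O(\log t/W(t))$.
\end{proof}

\section{Coding and transfer operators}

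\subsection{A coding with weights}
We use two kinds of open subsets of $\bG$, called charts.

The \emph{short chart} of $\g\in\G$ is $V=\{y:b(\g,\g^{-1}y)>1\}$. Every conical point $y$ lies in a short chart, since $(\g^{-1}|\g^{-1}y)$ stays bounded along some sequence $\g\to y$.

Let $g\in\G$ and $1\le j\le l$. By \eqref{par}, $b(gp,\cdot)\ge|p|-C_g$ on $\supp\chi_j$ for $p\in P_j$. So $b(gp,\cdot)\ge1$ there, except for $p$ in a finite set. The \emph{cusp chart} of $(g,j)$ is the complement of the union of the sets $gp\supp\chi_j$ over these exceptional $p$. It contains $g\xi_j$.

Choose finitely many charts $V_i$ covering $\Lambda$. Include the cusp charts of $(1,j)$ for all $j$. Include also enough short charts to ensure the following:
\begin{equation}\label{conn}
\text{for all $x\in\bG$ and all $j$, some chosen $\g$ satisfies $b(\g,x)>1$ and $\chi_j(\g x)>0$.}
\end{equation}
This is possible. Take $y\in\Lambda$ with $\chi_j(y)>0$, and a sequence $\g_n\to y$ with $\g_n^{-1}\to y'$. Multiplying it on the right by a fixed element, we may assume $y'\ne x$. Then $\g_nx\to y$ and $b(\g_n,x)\to\infty$. The condition is open in $x$, and $\bG$ is compact.

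The complement of $\bigcup V_i$ is a finite subset of $\G$. It contains the identity, because $b(\g,\g^{-1})\le0$. On $\bigcup V_i$, let $\eta_i$ be the distance to $\bG\setminus V_i$ divided by the sum of these distances, and put $\eta_i=0$ elsewhere. This function is Lipschitz, and positive exactly on $V_i$.

We now define the \emph{letters} $\alpha$, which are elements of $\G$ labelled by a chart, and their weights $w_\alpha$.
\begin{itemize}
\item The short chart $V_i$ of $\g$ gives the letter $\g$, with $w_\g(x)=\eta_i(\g x)$.
\item The cusp chart $V_i$ of $(g,j)$ gives the letters $gp$, $p\in P_j$, with $w_{gp}(x)=\eta_i(gpx)\chi_j(x)$.
\end{itemize}
The weights are uniformly Lipschitz, and $\sum_\alpha e^{-\delta|\alpha|}<\infty$. By construction and \eqref{chi},
\begin{gather}
w_\alpha(x)>0\ \Longrightarrow\ b(\alpha,x)\ge1\ \text{ and }\ (\alpha^{-1}|x)\le C,\label{exp}\\
\sum_\alpha w_\alpha(\alpha^{-1}y)=1-q(y).\label{unity}
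\end{gather}
Here $q=1$ off $\bigcup V_i$. On $\bigcup V_i$, $q(y)$ is the sum of $\eta_i(y)$ over the cusp charts $(g,j)$ with $g\xi_j=y$. So $q\ge0$ has finite support and $\sigma(q)=0$.

For $y=g\xi_j$, put $\fb(y)=b(g,\xi_j)$. This is well defined. It is bounded below, because $\G o$ misses a horoball at $\xi_j$.

\subsection{The transfer operators}
Fix $\vt\in(0,1/2]$, no larger than the H\"older exponents of the observables under study. Let $\cH$ be the space of $\vt$-H\"older functions on $\bG$, with seminorm $[f]$. We measure functions, operators and bilinear forms on $\cH$ with the norms
$$\|f\|_z=|f|_\infty+[f]/\jz.$$
For $\Re z\ge0$, put $J_{\alpha,z}=w_\alpha e^{-sb(\alpha,\cdot)}$ and
$$\cL_zf(x)=\sum_\alpha J_{\alpha,z}(x)f(\alpha x).$$
By \eqref{unity} and conformality, $\sigma\cL_0=\sigma$. By \eqref{lip} and \eqref{exp}, $\|J_{\alpha,z}\|_z\lesssim e^{-\delta|\alpha|}$.

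The iterate $\cL_z^n$ is a sum over words $\g$ of $n$ letters, with weights $J=J_{\g,z}$ which are products of the $J_{\alpha,z}$. We have
$$|J(x)f(\g x)-J(x')f(\g x')|\le\min(|J(x)|,|J(x')|)\,|f(\g x)-f(\g x')|+|J(x)-J(x')|\,|f|_\infty.$$
When the minimum is not zero, \eqref{conf} and \eqref{exp} give $\varrho(\g x,\g x')\le e^{-n}\varrho(x,x')$. Used for single letters, this shows inductively that $\sum_\g\|J_{\g,z}\|_z\le C_n$. Used for words, it gives
\begin{equation}\label{LY}
[\cL_z^nf]\le e^{-n\vt}\,|\cL_0^n1|_\infty\,[f]+C_n\jz\,|f|_\infty.
\end{equation}
We shall apply Hennion's theorem \cite{He}: if a Banach space embeds compactly in a weaker one, and $\|\cL^nf\|\le r_n\|f\|+C_n|f|$, then the essential spectral radius of $\cL$ is at most $\liminf r_n^{1/n}$.

\begin{prop}\label{RPF}
There is a positive $h\in\cH$ with $\cL_0h=h$ and $\sigma(h)=1$. The powers $\cL_0^n$ converge exponentially fast in norm to the projection $\Pi f=\sigma(f)h$.
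\end{prop}

\begin{proof}
Let $r=\lim|\cL_0^n1|_\infty^{1/n}\ge1$. By \eqref{LY}, the essential spectral radius on $\cH$ is at most $e^{-\vt}r$, and so the spectral radius is $r$. As $\cL_0$ is positive, $r$ is a pole of the resolvent, and the leading Laurent coefficient is a positive operator. This provides $h\ge0$, $h\ne0$, with $\cL_0h=rh$.

A word of $n$ letters with positive weight at $x$ sends $x$ within $O(e^{-n})$ of $\Lambda$. If $h$ vanished on $\Lambda$, we would get $r^nh\lesssim e^{-n\vt}|\cL_0^n1|_\infty$, hence $h=0$. So $\sigma(h)>0$, and $r=1$.

We show that $h(x)>0$ for every $x$. The orbit $\G\xi_1$ is dense in $\Lambda$, so it contains some $y$ with $h(y)>0$. If $q(y)=0$, then \eqref{unity} gives a letter with $w_\alpha(\alpha^{-1}y)>0$, and $\fb(\alpha^{-1}y)\le\fb(y)-1$. After finitely many such steps we obtain $y=\g g\xi_1$. Here $\g$ is a possibly empty word with positive weight at $g\xi_1$, and $(g,1)$ is a chosen cusp chart. Let $\g'$ be given by \eqref{conn} for $x$ and $j=1$. For large $p\in P_1$, the word $\g\cdot gp\cdot\g'$ has positive weight at $x$ and sends $x$ close to $y$. Hence $h(x)>0$.

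Finally, let $\cL_0f=\lambda f$ with $|\lambda|=1$ and $f\ne0$, and let $x$ maximise $|f|/h$. By convexity, $(f/h)(\g x)=\lambda^n(f/h)(x)$ for every word of $n$ letters with positive weight at $x$. By \eqref{conn}, such words with $n=2$, and with $n=3$, send $x$ arbitrarily close to $\xi_1$. So $\lambda=1$ and $f(\xi_1)\ne0$. The eigenspace is thus a line. There is no Jordan block, because $\sigma(h)\ne0$.
\end{proof}

In particular $\sup_n|\cL_0^n1|_\infty<\infty$. Iterating \eqref{LY} for a fixed large $n$ then gives, uniformly in $n\ge0$ and $\Re z\ge0$,
\begin{equation}\label{LY2}
\|\cL_z^nf\|_z\le Ce^{-cn}\|f\|_z+C|f|_\infty.
\end{equation}

\subsection{The contribution of the cusps}
Let $V_i$ be the cusp chart of $(g,j)$, and put $F(y)=\eta_i(gy)e^{-sb(g,y)}f(gy)$. The term of $\cL_zf$ given by the letter $gp$ is
$$e^{-s|p|}\,\chi_j\,e^{2s(p^{-1}|\cdot)}F\circ p=e^{-s|p|}\big(M^i(z)f+\Delta^i_p(z)f\big),\qquad M^i(z)f=\chi_j\,e^{2s(\xi_j|\cdot)}F(\xi_j).$$
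The operators $M^i(z)$ and $\Delta^i_p(z)$ are entire in $z$. We claim that
\begin{equation}\label{Delta}
\|\Delta^i_p(z)\|_z\le Ce^{c|\Re z|}\min\big(1,\jz e^{-\vt|p|/2}\big).
\end{equation}
We omit the factor $e^{c|\Re z|}$ in checking this. We have $\|F\|_z\lesssim\|f\|_z$. On $\supp\chi_j$, \eqref{conf} and \eqref{par} give
$$|F\circ p-F(\xi_j)|\lesssim[F]e^{-\vt|p|/2},\qquad[F\circ p]\lesssim[F]e^{-\vt|p|}.$$
The two exponentials $e^{2s(p^{-1}|\cdot)}$ and $e^{2s(\xi_j|\cdot)}$ are bounded there, with Lipschitz constant $O(\jz)$. Their difference is $O(\jz e^{-|p|/2})$, so by interpolation its H\"older seminorm is $O(\jz e^{-(1-\vt)|p|/2})$. These bounds give \eqref{Delta}.

By Cauchy's formula, the derivatives of $\Delta^i_p$ satisfy \eqref{Delta} as well. The minimum in \eqref{Delta} is at most $\jz^\eps e^{-\eps\vt|p|/2}$ for all $\eps\in(0,1]$. Hence $\sum_pe^{-s|p|}\Delta^i_p(z)$ is regular of order $0$. So are the terms given by the short letters. Finally, $\sum_{p\in P_j}e^{-s|p|}+\Phi_j(z)$ is a finite sum of exponentials. We have proved
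\begin{equation}\label{affine}
\cL_z=\cR_z-\sum_j\Phi_j(z)M_j(z),
\end{equation}
where $\cR_z$ and $M_j(z)$ are regular of order $0$, $\cR_0=\cL_0$, and
$$M_j(z)f=\chi_j\,e^{2s(\xi_j|\cdot)}\,e_{j,z}(f),\qquad e_{j,z}(f)=\sum_{y\in\G\xi_j}q(y)e^{-s\fb(y)}f(y).$$
Put
$$c_j=\sigma(M_j(0)h)=\omega_je_{j,0}(h)>0,\qquad\kappa_1=-\sigma(\cR_0'h),\qquad\Theta_1=\kappa_1z+\sum_jc_j\Phi_j.$$
The number $\kappa_1$ is real. Raising $H$ to $H'$ increases it by $\sum_jc_j\sum_{p\in P_j,\,H<|p|\le H'}|p|e^{-\delta|p|}$, which tends to infinity with $H'$ by $(R)$. \emph{We now fix $H$ so that $\kappa_1>0$.} Then Lemma \ref{Theta} and rule (c) apply to $\Theta_1$.

\subsection{The resolvent}

\begin{prop}\label{resolvent}
The operator $Q_z=(I-\cL_z)^{-1}$ exists for $\Re z\ge0$, $z\ne0$. We have $Q_z\in\cS_{1,0}$ and $Q_z-\Pi/\Theta_1\in\cS_{0,0}$.
\end{prop}

\begin{proof}
\emph{Step 1: near $0$.} Put $G_z=\cL_0-\cL_z$. By \eqref{affine}, $G_z\in\cS_{-1,0}$ and
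\begin{equation}\label{lin}
\sigma(G_zh)-\Theta_1(z)\in\cS_{-2,1}.
\end{equation}
For small $z$, perturbation theory gives a simple eigenvalue $\lambda_z$ of $\cL_z$ with
$$1-\lambda_z=\sigma(G_zh)+O(\|G_z\|^2)=\Theta_1+O(|\Theta_1|^2),$$
and the rest of the spectrum stays away from $1$. So $\|Q_z\|\lesssim1/|\Theta_1(z)|$.

\emph{Step 2: away from $0$.} By \eqref{LY2}, $I-\cL_z$ is Fredholm of index $0$, so an a priori bound suffices. Let $f-\cL_zf=g$, and put $\mathsf m=|f/h|_\infty$. Writing $f=\cL_z^nf+\sum_{k<n}\cL_z^kg$ with $n$ fixed and large, we get
\begin{equation}\label{apriori}
\|f\|_z\lesssim\mathsf m+\|g\|_z.
\end{equation}
By \eqref{exp}, $|\cL_zf|\le e^{-\Re z}\mathsf mh$. So $Q_z$ exists for $\Re z>0$, and is bounded on every half-plane $\Re z\ge x_0>0$.

Let $z=x+i\tau$ with $\tau\ne0$ and $0\le x\le x_0$. Choose $j$ with $C_j>0$, and let $V_i$ be the cusp chart of $(1,j)$. Let $S\subset P_j$ be a $|\tau|$-pairing, and put
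$$\eta=\sum_{p\in S}e^{-\delta|p|},\qquad\eps_S=\jz\exp\big(-\vt\min_S|p|/2\big).$$
For each pair we have $|e^{-s|p|}+e^{-s|p'|}|^2\le e^{-2\delta|p|}+e^{-2\delta|p'|}$, and the two terms on the right are comparable. Hence $|\sum_Se^{-s|p|}|\le(1-c)\eta$, where $c>0$ depends only on a lower bound for $|\tau|$.

We have $|M^i(z)f|\le e^{Cx}\mathsf m\,M^i(0)h$. Apply \eqref{Delta} to the letters of $S$ in the chart $V_i$, both in $\cL_zf$ and in $\cL_0h=h$, and bound the other letters trivially. If $x_0$ is small in terms of $c$, this gives
$$|\cL_zf|\le\mathsf m\Big(h-\frac c2\,\eta\,M^i(0)h\Big)+C\eta\,\eps_S\|f\|_z.$$
By \eqref{conn}, $\cL_0M^i(0)h\gtrsim h$. Since $|\cL_z^2f|\le\cL_0|\cL_zf|$ and $f=\cL_z^2f+g+\cL_zg$, we obtain
$$\mathsf m\le(1-c'\eta)\,\mathsf m+C|g|_\infty+C\eta\,\eps_S\big(\mathsf m+\|g\|_z\big).$$
When $\eps_S$ is small enough, this and \eqref{apriori} give $\|f\|_z\lesssim\eta^{-1}\|g\|_z$.

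The first part of Corollary \ref{pairs} now shows that $Q_{i\tau}$ exists for all $\tau\ne0$. The second part gives $\|Q_z\|_z\lessapprox1$ for large $|\tau|$. With Step 1 and the continuity of $z\mapsto\cL_z$, we conclude that $Q_z\in\cS^0_{1,0}$. Since $Q_z'=Q_z\cL_z'Q_z$, \eqref{affine} and induction give $Q_z\in\cS_{1,0}$.

\emph{Step 3: the main term.} Let $Q^\circ=\sum_{n\ge0}(\cL_0^n-\Pi)$. In the norm $\|\cdot\|_z$, its terms are $O(\min(1,\jz e^{-cn}))$, by \eqref{LY2} and Proposition \ref{RPF}. So $\|Q^\circ\|_z\lesssim\log\jz$. We have
$$(I-\cL_0)Q_z=I-G_zQ_z,\qquad Q_z(I-\cL_0)=I-Q_zG_z,$$
and the right sides lie in $\cS_{0,0}$. Multiplying by $Q^\circ$, we see that $(I-\Pi)Q_z$ and $Q_z(I-\Pi)$ lie in $\cS_{0,0}$. Hence $Q_z-\Pi Q_z\Pi\in\cS_{0,0}$.

The first identity also gives $\Pi G_zQ_z=\Pi$. Therefore
$$\sigma(G_zh)\,\Pi Q_z\Pi-\Pi=-\Pi G_z(I-\Pi)Q_z\Pi\in\cS_{-1,0}.$$
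By \eqref{lin}, $\Theta_1\Pi Q_z\Pi-\Pi\in\cS_{-1,1}$. It remains to multiply by $1/\Theta_1\in\cS_{1,-1}$.
\end{proof}

\subsection{Weighted Poincar\'e series}
For $\varphi,\psi\in\cH$ and $\Re z>0$, let
$$Z_z(\varphi,\psi)=\sum_{\g\in\G}e^{-s|\g|}\varphi(\g)\psi(\g^{-1}).$$

\begin{prop}\label{series}
There is $\kappa>0$ such that, as bilinear forms on $\cH$,
$$Z_z\in\cS_{1,0},\qquad Z_z-\frac{\sigma\otimes\sigma}{\Theta(z)}\in\cS_{0,0}.$$
\end{prop}

\begin{proof}
Put $\psi_x(y)=\psi(x^{-1}y)-\psi(x^{-1})$ for $x\in\G$. Insert \eqref{unity} in the sum defining $Z_z(f,\psi)$, and use $|\alpha x|=|x|+b(\alpha,x)$. This gives $Z_z(f-\cL_zf,\psi)=\cK_z(f,\psi)$, where
$$\cK_z(f,\psi)=\sum_{x\in\G}e^{-s|x|}\Big(q(x)f(x)\psi(x^{-1})+\sum_\alpha J_{\alpha,z}(x)f(\alpha x)\psi_x(\alpha^{-1})\Big).$$
Thus
\begin{equation}\label{ZKQ}
Z_z(\varphi,\psi)=\cK_z(Q_z\varphi,\psi).
\end{equation}

When $(x|y)$ and $(x|y')$ are bounded, \eqref{conf} gives
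\begin{align*}
|\psi_x(y)|&\lesssim\|\psi\|_z\min\big(1,\jz e^{-\vt|x|}\big),\\
|\psi_x(y)-\psi_x(y')|&\lesssim\|\psi\|_z\min\big(1,\jz e^{-\vt|x|}\varrho(y,y')^\vt\big).
\end{align*}
By \eqref{exp}, the first bound shows that the short letters contribute a regular form of order $0$ to $\cK_z$.

For a letter $\alpha=gp$ of a cusp chart $V_i$, we have $\varrho(\alpha^{-1},\xi_j)\lesssim e^{-|p|/2}$. Replace $J_{\alpha,z}(x)f(\alpha x)\psi_x(\alpha^{-1})$ by $e^{-s|p|}(M^i(z)f)(x)\,\psi_x(\xi_j)$. By \eqref{Delta} and the two bounds above, the error is, for every small $\eps>0$,
$$O\Big(|e^{-s|p|}|\,e^{c|\Re z|}\,\jz^{2\eps}e^{-\eps\vt(|x|+|p|/2)}\,\|f\|_z\|\psi\|_z\Big).$$
These errors sum over $x$ and $p$ to a regular form of order $0$. The form $\sum_xe^{-s|x|}(M^i(z)f)(x)\psi_x(\xi_j)$ is regular of order $0$ as well. Hence $\cK_z$ is, like $\cL_z$, an affine function of the $\Phi_j(z)$ with regular coefficients of order $0$. In particular $\cK_z\in\cS_{0,0}$ and $\cK_z-\cK_0\in\cS_{-1,0}$.

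By Proposition \ref{resolvent}, $Z_z\in\cS_{1,0}$, and modulo $\cS_{0,0}$ we have $Z_z(\varphi,\psi)=\sigma(\varphi)\cK_0(h,\psi)/\Theta_1$. The form $Z_z$ is symmetric, as one sees by changing $\g$ to $\g^{-1}$. So $\cK_0(h,\cdot)=c_0\sigma$, where
$$c_0=\|\sigma\|^{-1}\sum_{x\in\G}q(x)e^{-\delta|x|}h(x)>0.$$

It remains to compute $c_j$. For real $z>0$, let $Y_z(f)=\sum_{y\in\G\xi_j}e^{-s\fb(y)}f(y)$. By \eqref{chi} and $\fb(g\xi_j)=|g|-2(g^{-1}|\xi_j)$,
$$Y_z(1)=Z_z\big(1,\chi_je^{2s(\xi_j|\cdot)}\big)<\infty.$$
By \eqref{unity}, $Y_z(f-\cL_zf)=e_{j,z}(f)$, so that $Y_z(1)=e_{j,z}(Q_z1)$. Multiply both expressions by $\Theta_1(z)$ and let $z\to0$. This gives $c_0\omega_j=e_{j,0}(h)$, that is, $c_j=c_0\omega_j^2$. Hence $\Theta_1=c_0\Theta$ with $\kappa=\kappa_1/c_0$.
\end{proof}

From now on, $u$ and $v$ are defined with these values of $H$ and $\kappa$. They do not depend on $\vt$, since $h$ does not.

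\section{Theorem A: mixing}

\subsection{Proof of Theorem A}
Since $\Cor_{A,B}(-t)=\Cor_{B,A}(t)$, we may take $t\to+\infty$. We first reduce to an orbital sum, by the unfolding used in \cite{Ro}. Put
\begin{align*}
\bar A(x,r)&=\int\tilde A(y,x,r)\,e^{2\delta(y|x)}d\sigma(y),\\
\bar B(y,r)&=\int\tilde B\big(y,x,r+2(y|x)\big)\,e^{2\delta(y|x)}d\sigma(x).
\end{align*}
These functions are H\"older in the first variable, and Lipschitz with compact support in $r$. Extend them from $\Lambda$ to $\bG$ by the retraction $\g\mapsto\g^+$, and set
$$\Cor^0(t)=\sum_\g e^{-\delta|\g|}\int\bar A(\g,r)\,\bar B(\g^{-1},r+t-|\g|)\,dr.$$

\begin{lem}\label{unfold}
We have $\Cor_{A,B}(t)=\Cor^0(t)+O(e^{-\vt t/2})$. This remains true for any other extensions with the same regularity.
\end{lem}

\begin{proof}
By conformality, $\Cor_{A,B}(t)$ is the sum over $\g$ of
$$\iiint\tilde A(y,\g x,r)\,\tilde B\big(\g^{-1}y,x,r+t-b(\g,x)\big)\,e^{2\delta(y|\g x)-\delta b(\g,x)}\,d\sigma(y)\,d\sigma(x)\,dr.$$
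Put $\g^-=(\g^{-1})^+$. The corresponding term of $\Cor^0(t)$ is obtained from this integral by replacing $\g x$ by $\g^+$, $\g^{-1}y$ by $\g^-$, and $b(\g,x)$ by $|\g|-2(\g^-|x)$.

For large $t$, both integrands vanish unless $|\g|-t$, $(\g|y)$ and $(\g^{-1}|x)$ are bounded. For the second integrand, this follows from $\varrho(\g^{\pm1},\g^\pm)\lesssim e^{-|\g|}$. On the support of the first, $(y|\g x)$, $(\g^{-1}y|x)$ and $b(\g,x)-t$ are bounded. By \eqref{conf}, $b(\g,\g^{-1}y)=-t+O(1)$, so $(\g^{-1}|\g^{-1}y)$ is large. The triangle inequality then bounds $(\g^{-1}|x)$. Hence $|\g|=t+O(1)$, and $2(\g|y)=|\g|+b(\g,\g^{-1}y)$ is bounded.

In this region, by \eqref{lip} and \eqref{conf}, each of the three replacements is a change of size $O(e^{-t})$. So the two integrals differ by $O(e^{-\delta|\g|}e^{-\vt t})$. Changing the extensions has the same effect. Finally $\sum_{|\g|\le t+C}e^{-\delta|\g|}\lesssim e^{\vt t/2}$.
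\end{proof}

The two-sided Laplace transform of $\Cor^0$ is $Z_z(\varphi_z,\psi_z)$, where
$$\varphi_z=\int\bar A(\cdot,r)e^{zr}dr,\qquad\psi_z=\int\bar B(\cdot,r)e^{-zr}dr.$$
An integration by parts gives $|\varphi_z|_\infty\lesssim e^{c|\Re z|}/\jz$, while $[\varphi_z]\lesssim e^{c|\Re z|}$. So $\varphi_z$, and likewise $\psi_z$, is regular of order $-1$. Moreover $\sigma(\varphi_0)=m(A)$ and $\sigma(\psi_0)=m(B)$. Proposition \ref{series} and \eqref{main} give
$$Z_z(\varphi_z,\psi_z)-m(A)m(B)\,U(z)\in\cS_{0,-2}.$$
By Proposition \ref{inv}(i),
$$\Cor^0(t)=m(A)m(B)\big(u(t)-e^{-t}/\kappa\big)+O(v(t+c)).$$
The exponentially small terms are absorbed because $v(t)\gtrsim1/t$. Under $(S)$, \eqref{equiv} gives $v(t+c)=O(1/t)$.\qed

\subsection{Optimality}

\begin{prop}\label{optimal}
Assume $(S)$. In each of the following cases, there are admissible $A,B$ with $m(A)=0$ such that $\Cor_{A,B}(t)$ is not $O(t^{-1-\eps})$.
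\begin{itemize}
\item[(i)] $\eps>1-\beta$.
\item[(ii)] There are exactly two cusps, with $\nu_1((T,\infty))\sim C_1T^{-\beta}$ and $\nu_2((T,\infty))\sim C_2'T^{-\beta'}$ for some $C_1,C_2'>0$, and $0<\beta'-\beta<\min(\beta,1-\beta,\eps)$.
\end{itemize}
\end{prop}

Groups satisfying $(D)$, $(R)$ and $(S)$ exist for every $\beta\in(0,1]$ \cite[\S2]{Vi}. So (i) alone shows that the exponent $1$ in Theorem A is optimal for this class. Case (ii) explains why no better exponent should be expected for fixed $\beta$, although we do not construct such groups here.

\begin{proof}
(i) Take $A_0$ and $B$ smooth and compactly supported, with integral $1$. Let $A$ be the derivative of $A_0$ along the flow. Then $m(A)=0$ and $\Cor_{A,B}=-\Cor_{A_0,B}'$. By Theorem A, $\Cor_{A_0,B}(t)\sim u(t)=t^{\beta-1+o(1)}$, and this tends to $0$. The bound $\Cor_{A,B}=O(t^{-1-\eps})$ would give $u(t)=O(t^{-\eps})$, which is false.

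(ii) We may assume $\eps<1$. The functionals $e_{1,0}$ and $e_{2,0}$ have disjoint finite supports. So there is a real $f\in\cH$ with $e_{1,0}(f)=0$ and $e_{2,0}(f)=1$. Put $\varphi=f-\cL_0f$, and note that $\sigma(\varphi)=0$.

Let $k(r)$ be smooth and compactly supported, with integral $1$. Let $\phi(y,x)=\max(\varrho(y,x)-\eps_0,0)$ with $\eps_0$ small, and define
$$\tilde A(y,x,r)=\varphi(x)k(r)\,\phi(y,x)\Big/\int\phi(y',x)e^{2\delta(y'|x)}d\sigma(y').$$
Then $m(A)=0$, and we may take $\bar A(x,r)=\varphi(x)k(r)$ on $\bG$. Choose $B$ with $m(B)=1$.

As $z\to0^+$, \eqref{affine} gives $G_zf=\Phi_2(z)M_2(0)f+O(z)$. Since $\varphi=(I-\cL_z)f-G_zf$, Proposition \ref{series} yields
$$Z_z(\varphi,\psi_z)=\cK_z(f,\psi_z)-Z_z(G_zf,\psi_z)=\cK_0(f,\psi_0)-\omega_2\frac{\Phi_2(z)}{\Theta(z)}+O(z^\beta+z^{1-\beta}).$$
The same holds for $Z_z(\varphi_z,\psi_z)$, because $\varphi_z=(1+O(z))\varphi$. Here $\Phi_2/\Theta\sim cz^{\beta'-\beta}$ with $c>0$. But if $\Cor_{A,B}(t)$ were $O(t^{-1-\eps})$, Lemma \ref{unfold} would show that $Z_z(\varphi_z,\psi_z)$ is a constant plus $O(z^\eps)$.
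\end{proof}

\section{Theorem B: the orbital counting function}

The function $n(R)=e^{-\delta R}N(R)$ has Laplace transform $Z_z(1,1)/(\delta+z)$. Let $k\ge0$ be smooth, supported in $[0,1]$, with integral $1$ and Laplace transform $\hat k$. For $Y\ge1$, let $n_Y$ be the convolution of $n$ with $Yk(Y\cdot)$. Since $N$ is non-decreasing,
\begin{equation}\label{sand}
e^{-\delta/Y}n_Y(R)\le n(R)\le e^{\delta/Y}n_Y(R+1/Y).
\end{equation}
The Laplace transform of $n_Y$ is $f_Y(z)Z_z(1,1)$, where $f_Y(z)=\hat k(z/Y)/(\delta+z)$.

Fix $\eps\in(0,\beta)$. On $\Re z\ge0$, each derivative of $\hat k(z/Y)$ is $O(\min(1,Y/|z|))$. So $f_Y$ is regular of order $-1-\eps$, with constants $O(Y^\eps)$. Choose $b_Y=O(1)$ such that
$$g_Y(z)=\frac{1+b_Yz}{\delta(1+z)^3}$$
has the same value and derivative as $f_Y$ at $0$. By Proposition \ref{series}, \eqref{main} and rule (b),
\begin{align*}
g_Y\,Z_z(1,1)-\delta^{-1}\|\sigma\|^2U&\in\cS_{0,-2}&&\text{with constants }O(1),\\
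(f_Y-g_Y)\,Z_z(1,1)&\in\cS_{-1,-1-\eps}&&\text{with constants }O(Y^\eps).
\end{align*}
The exponents $c$ in these bounds come from $Z_z$ alone, so they depend neither on $Y$ nor on $\eps$. Proposition \ref{inv}(i) gives
$$n_Y(R)=\delta^{-1}\|\sigma\|^2u(R)+O\big(Y^\eps v(R+c)\big).$$
Under $(S)$, we apply Proposition \ref{inv}(ii) to the second function instead. The remainder becomes
$$O\Big(\frac1R+\frac{Y^\eps\log R}{R\,W(R)}\Big).$$
Take $Y=R$. The last expression is then $O(1/R)$, since $\eps<\beta$. The function $u$ is bounded and Lipschitz, so \eqref{sand} adds an error $O(1/R)$, and $1/R\lesssim v(R+c)$. Finally $v(R+1/R+c)\lesssim v(R+c+1)$. This proves Theorem B.\qed

\section{Theorem C: expansions to all orders}

\subsection{The series of the cusps}
We have
$$\sum_{p\in P_j}e^{-s|p|}=s\int_0^\infty e^{-zT}\,e^{-\delta T}N_j(T)\,dT.$$
Fix $n$. By $(P)$, subtracting finitely many terms $c_{j,a}T^{-1-a}\mathbf 1_{T\ge1}$ from $e^{-\delta T}N_j(T)$ leaves a function which is $O((1+T)^{-n-2})$. Its Laplace transform has $n$ bounded continuous derivatives on $\Re z\ge0$. Furthermore, $\int_1^\infty e^{-zT}T^{-1-a}dT$ is the sum of $\Ga(-a)z^a$ and an entire function. Rotating the contour shows that its derivatives are bounded for $|z|\ge1$, $\Re z\ge0$.

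It follows that $\tau\mapsto\Phi_j(i\tau)$ is smooth for $\tau\ne0$. At $0$ it has an expansion in the powers $z^{k+1}$ and $z^{a+k}$ of $z=i\tau$, with $k\in\mathbb N$ and $a\in\mathcal I$. This expansion may be differentiated term by term.

At infinity, all derivatives of $\Phi_j(i\tau)$ are $O(|\tau|)$, and $\Phi_j$ itself is bounded. The Landau--Kolmogorov inequality on unit intervals then shows that every derivative is $O(|\tau|^\eps)$ for all $\eps>0$.

\subsection{Proof of Theorem C}
Let $F(z)$ be either $Z_z(\varphi_z,\psi_z)$ or $Z_z(1,1)/(\delta+z)$. By \eqref{ZKQ}, Proposition \ref{resolvent} and the previous paragraph, $F$ extends continuously to the imaginary axis minus $0$, and $F(i\tau)$ is smooth there. At infinity, each derivative is $O(|\tau|^{-2+\eps})$ in the first case and $O(|\tau|^{-1+\eps})$ in the second.

Replace $\Phi_j(z)$ by an independent variable $\zeta_j$ in $\cL_z$ and $\cK_z$. The resulting families are holomorphic near the origin of $\mathbb C^{1+l}$. Analytic perturbation theory gives, for small $z$,
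$$F(z)=\frac{F_1(z,\Phi_1(z),\dots,\Phi_l(z))}{F_2(z,\Phi_1(z),\dots,\Phi_l(z))},$$
where $F_1,F_2$ are holomorphic near the origin and $F_2$ is $1$ minus the leading eigenvalue. The linear part of $F_2$ is $c_0(\kappa z+\sum_j\omega_j^2\zeta_j)$.

Each of $z,\Phi_1,\dots,\Phi_l$ has an expansion with exponents in $\beta+\mathcal E$, and $\beta+\mathcal E\subset\mathcal E$. By \eqref{W}, the denominator is thus $c_0E\,\Ga(1-\beta)z^\beta$ times an expansion with exponents in $\mathcal E$ and constant term $1$. Therefore
\begin{equation}\label{poly}
F(z)\sim\sum_{\lambda\in\mathcal E}f_\lambda z^{\lambda-\beta}\qquad(z=i\tau\to0),
\end{equation}
and this may be differentiated term by term. By Proposition \ref{series}, $E\,\Ga(1-\beta)f_0$ equals $m(A)m(B)$ in the first case and $\|\sigma\|^2/\delta$ in the second.

Since $|F(z)|\lesssim|z|^{-\beta}$ near $0$ and $\beta<1$, the inversion formula holds on the imaginary axis. Let $\phi$ be a smooth cutoff equal to $1$ near $0$. For $a>-1$, we use the classical formula \cite[\S2.8]{Er}
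$$\frac1{2\pi}\int\phi(\tau)(i\tau)^ae^{i\tau t}d\tau=\frac{t^{-a-1}}{\Ga(-a)}+O(t^{-n})\qquad\text{for all }n,\text{ as }t\to+\infty.$$
Apply it to finitely many terms of \eqref{poly}, and integrate the remainder by parts. This shows that the inverse transform of $\phi F$ has the expansion
$$\sum_{\lambda\in\mathcal E}\frac{f_\lambda}{\Ga(\beta-\lambda)}\,t^{\beta-1-\lambda}.$$

In the first case, all derivatives of $(1-\phi)F$ are integrable, so its inverse transform is $O(t^{-n})$ for all $n$. With Lemma \ref{unfold}, this proves the expansion of $\Cor_{A,B}$.

In the second case, we invert the transform $\hat k(z/Y)F(z)$ of $n_Y$. On the support of $\phi$, replacing $\hat k(i\tau/Y)$ by $1$ costs $O(1/Y)$. Each derivative of $(1-\phi)\hat k(i\tau/Y)F(i\tau)$ has $L^1$ norm $O(Y^{1/2})$, so this part contributes $O(Y^{1/2}R^{-n})$ for all $n$. Take $Y=R^{K+1}$ and $n\ge2K+2$. Then \eqref{sand} gives the expansion of $N(R)$.

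The values of $a_0$ and $b_0$ follow from $\Ga(\beta)\Ga(1-\beta)=\pi/\sin\pi\beta$.\qed

\begin{rem}\label{example}
Consider the surfaces of \cite[\S2.2.3]{Vi} with $L\equiv1$ and $\beta<1$. In the normalisation used there, $\delta=1/2$ and the cusp has profile $e^{-t}t^{1+\beta}$ for large $t$, up to a shift and a constant factor. Let $p$ generate its group, and let $y$ be the maximal height of the geodesic from $o$ to $p^no$. Up to exponentially small errors, the Clairaut relations of that paragraph express $|n|$ and $|p^n|$ through integrals in $x$ of functions of $e^{-x}(1-x/y)^{-1-\beta}$. Expanding these in powers of $1/y$ gives
$$|n|\sim e^yy^{-1-\beta}(d_0+d_1y^{-1}+\cdots),\qquad|p^n|\sim2y+d_0'+d_1'y^{-1}+\cdots,$$
with $d_0>0$. Eliminating $y$ yields $(P)$ with $\mathcal I=\beta+\mathbb N$.
\end{rem}

\end{document}
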